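\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\M}{{\mathcal M}_\xi}
\newcommand{\Mbar}{\overline{\mathcal M}_\xi}
\newcommand{\PU}{\mathcal{PU}}
\newcommand{\PW}{\mathcal{PW}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
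\DeclareMathOperator{\rk}{rk}

\begin{document}

\baselineskip=16pt

\title[Stability by degeneration]{Stability of projective Poincar\'e and Picard bundles by degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14J60}


\begin{abstract}
Let $X$ be a smooth complex projective curve of genus $g\ge3$, and consider the moduli space $\M$ of stable bundles on $X$ with given rank $n\ge2$ and determinant $\xi$. Biswas, Brambila-Paz and Newstead used the Hecke correspondence to prove the stability of the projective Poincar\'e bundle on $X\times\M$, of its restrictions to the slices $\{x\}\times\M$, and of the projective Picard bundle. We give a simpler proof. A destabilizing subbundle produces a non-zero tensor. By Hartogs' theorem this tensor stays regular when a stable bundle $E$ degenerates to $F\oplus E/F$, whereas for a suitable subsheaf $F$ it has a pole. The method shows also that the bundles induced on a slice by irreducible homomorphisms $\PGL(n)\to H$ are stable.
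\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $X$ of genus $g\ge3$, an integer $n\ge2$ and a line bundle $\xi$ on $X$ of degree $d$. The stable vector bundles on $X$ which have rank $n$ and determinant $\xi$ form a smooth quasiprojective variety $\M$.

When $\gcd(n,d)=1$, the product $X\times\M$ carries a Poincar\'e vector bundle $\cU$. Balaji, Brambila-Paz and Newstead \cite{BaBN} showed that $\cU$ is stable and that its restrictions $\cU_x$ to the slices $\{x\}\times\M$ are semistable. Lange and Newstead \cite{LN} deduced that $\cU_x$ is stable, since its rank and degree are coprime. For $d>2n(g-1)$, the direct image of $\cU$ on $\M$, known as the Picard bundle, is stable by \cite{BBGN}.

For the remaining values of $d$, no Poincar\'e vector bundle exists \cite{Ram} and the coprimality argument is lost. What survives is the \emph{projective Poincar\'e bundle} $\PU$ on $X\times\M$, whose fibre at $(x,E)$ is the space $P(E_x)$ of lines in $E_x$. Extending its structure group by a homomorphism $\rho:\PGL(n)\to H$ gives a principal $H$-bundle $\cU^\rho$. For $d>n(g-1)$ there is also the \emph{projective Picard bundle} $\PW$, with fibres $P(H^0(E))$, over
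$$
\mathcal M':=\{E\in\M\mid H^1(E)=0\}.
$$

The stability of these bundles, for arbitrary $n$ and $d$, is due to Biswas, Brambila-Paz and Newstead \cite[Theorems 3.6, 3.9, 3.10 and 4.4]{BBN}. Our purpose is to give a simpler proof of their four theorems. Three of them are treated in section \ref{sec3}.

\noindent{\bf Theorem \ref{thmslice}.}
{\em For every $x\in X$, the projective bundle $\PU_x$ on $\M$ is stable.}

\noindent{\bf Theorem \ref{thmprod}.}
{\em For every polarization of $X\times\M$, the projective bundle $\PU$ is stable.}

\noindent{\bf Theorem \ref{thmrho}.}
{\em Let $\rho:\PGL(n)\to H$ be a homomorphism to a reductive group. For every $x\in X$ and every polarization of $X\times\M$, the bundles $\cU^\rho_x$ and $\cU^\rho$ are semistable. If $\rho$ is irreducible, both are stable.}

Here \emph{irreducible} means that no proper parabolic subgroup of $H$ contains the image of $\rho$. For $\cU^\rho_x$, only semistability is asserted in \cite{BBN}. The fourth theorem is the subject of section \ref{sec4}.

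\noindent{\bf Theorem \ref{thmpic}.}
{\em For every $d>n(g-1)$, the projective bundle $\PW$ on $\mathcal M'$ is stable.}

The proofs in \cite{BBN} compute degrees on the Hecke cycles of Narasimhan and Ramanan \cite{NR2}, \cite{NR3}, which are projective spaces lying in $\M$. To keep the cycles inside $\M$ one needs the existence of $(0,1)$-stable bundles. One must then show that the cycles are embedded, move them into general position, determine the restricted bundles, and appeal to the stability of $\Omega^1_{\mathbb P^{n-1}}$. Hecke cycles are also the tool in later work such as \cite{ABS}, \cite[\S5]{BBN2} and \cite{WW}.

We need none of these steps, and we construct no complete subvariety of $\M$. Since $\Pic\M\cong\mathbb Z$, a destabilizing subbundle gives a non-zero section of an associated tensor bundle. A standard codimension estimate (Lemma \ref{lembig}) and Hartogs' theorem show that the section stays regular when $E$ degenerates to $F\oplus E/F$, however unstable this sum may be (Proposition \ref{propkey}). Linear algebra shows that it has a pole if $F$ cuts out a hyperplane transverse to the subbundle. For $\PU_x$ we take $F$ of corank one, and for $\PW$ we take $F$ of colength one. Since we obtain the stability of $\cU^\rho_x$ directly, the monodromy argument of \cite[Lemma 2.10]{BBN} is not needed either.

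The closest earlier argument is that of Biswas, G\'omez and Hoffmann \cite[Proposition 2.1]{BGH}. They too use Hartogs' theorem to leave the stable locus; they then pull back to the affine Grassmannian and obtain semistability on a slice, for any almost simple structure group. Testing stability by sections of tensor bundles is an idea of Bogomolov \cite{Bo} (see also \cite{Ho}). Our degeneration is the Rees construction, used as in the Hilbert--Mumford criterion for stacks \cite{HaL}, \cite{He}. The passage from the slices to $X\times\M$ follows \cite[Lemma 2.2]{BaBN}, and modifying $E$ at a point where a given section is non-zero is a device from \cite{BBGN}.

\noindent{\bf Notation.} An open subset is \emph{big} if its complement has codimension at least $2$. Hartogs' theorem is the fact that a section of a vector bundle on a smooth variety, given on a big open subset, extends to the whole variety. A subscript $x$ on a bundle over $X\times T$ indicates restriction to $\{x\}\times T$. Families are flat, representations are algebraic and finite-dimensional, and reductive groups are connected. We write $K$ for the canonical bundle of $X$.

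\section{The projective Poincar\'e and Picard bundles}\label{sec2}

We first fix the meaning of stability. If $Y$ is a normal projective variety with an ample divisor $D$, a vector bundle $N$ on a big open subset of $Y$ has degree $c_1(N)\cdot D^{\dim Y-1}$. For us $Y$ is the moduli space $\Mbar$ of semistable bundles, or $X\times\Mbar$. The variety $\Mbar$ is irreducible and locally factorial, and its Picard group is generated by an ample divisor $\Theta$ \cite{DN}. Its smooth locus is $\M$ \cite{NR1}, which is therefore big. So every line bundle $L$ on a big open subset $Z\subset\M$ is a power of $\cO(\Theta)$, and
\begin{equation}\label{eqsec}
\deg L\ge0\iff H^0(Z,L^{\otimes j})\ne0\ \text{ for some } j\ge1 .
\end{equation}

A projective bundle $P$ with fibre $\mathbb P^{w-1}$ is the same thing as a principal $\PGL(w)$-bundle. We write $P[V]$ for the vector bundle associated with a representation $V$ of $\PGL(w)$. Locally in the \'etale topology $P=P(A)$ for a vector bundle $A$, and a proper projective subbundle is $P(S)$ for a subbundle $0\ne S\subsetneq A$. The bundles $\Hom(S,A/S)$ glue to a vector bundle $N$, which is the direct image of the normal bundle of $P(S)$ in $P$. More generally, given a principal $H$-bundle $P$ and a reduction $P_Q$ to a maximal proper parabolic subgroup $Q$, we put $N=\ad P/\ad P_Q$.

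\begin{definition}[\cite{Ra}, \cite{BBN}]\label{defstab}
The bundle $P$ is \emph{stable} if $\deg N>0$ for every proper projective subbundle (respectively, every such reduction) defined over a big open subset. It is \emph{semistable} if always $\deg N\ge0$.
\end{definition}

For the projectivization of a vector bundle this is the usual slope condition.

Next we recall the construction of $\M$. Fix an ample line bundle $\cO(1)$ on $X$ and a large integer $m$, and put $M=\chi(E(m))$ for $E$ of rank $n$ and degree $d$. The quotients $\cO(-m)^{M}\to E$ of this rank and degree for which $H^1(E(m))=0$ and $\C^M\to H^0(E(m))$ is bijective form an open subscheme of a Quot scheme. Let $R$ be the fibre over $\xi$ of the determinant morphism from this subscheme to $\Pic^d(X)$, and let $\cE_R$ be the universal quotient on $X\times R$. Note that $E$ is allowed to be unstable and to have torsion. The stable vector bundles form an open subset $R^s\subset R$, and $\pi:R^s\to\M$ is a principal $\PGL(M)$-bundle \cite[Corollary 4.3.5]{HL}.

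Local sections of $\pi$ provide universal families \'etale locally on $\M$. As stable bundles are simple, two families with the same classifying morphism are isomorphic locally on the base, and the isomorphism is unique up to a scalar function. So the projectivizations of the local universal families glue to a projective bundle $\PU$. If $d>n(g-1)$, the projectivizations of their direct images glue in the same way to a bundle $\PW$ on $\mathcal M'$. By construction, a family $\cE$ of stable bundles with classifying morphism $\phi:T\to\M$ comes with identifications
\begin{equation}\label{eqcan}
P(\cE)=(\id_X\times\phi)^*\PU,\qquad P(p_{T*}\cE)=\phi^*\PW,
\end{equation}
the second when $\phi(T)\subset\mathcal M'$. These are compatible with base change and with isomorphisms of families. Taking $T=R^s$, we see that $\PU$ and $\PW$ are the quotients by $\PGL(M)$ used as definitions in \cite{BBN}.

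The following estimate is of a well-known type (compare \cite[Lemma 2.1]{BH}). We prove it in the form that we need.

\begin{lemma}\label{lembig}
The scheme $R$ is smooth, and $R^s$ is big in $R$.
\end{lemma}

\begin{proof}
Let $y\in R$ be a quotient $\cO(-m)^M\to E$ with kernel $J$. Since $H^1(E(m))=0$ and $\Ext^2$ vanishes on $X$, we have $\Ext^1(J,E)=0$, and the Kodaira--Spencer map $\Hom(J,E)\to\Ext^1(E,E)$ is onto. The first fact makes the Quot scheme smooth at $y$, with tangent space $\Hom(J,E)$ \cite[Propositions 2.2.7 and 2.2.8]{HL}. Tensoring $E$ with a first-order deformation $\eta\in H^1(\cO)$ of the trivial line bundle gives a class in $\Ext^1(E,E)$, which we call a \emph{twist}. It deforms $\det E$ by $n\eta$. Hence the determinant morphism is a submersion, $R$ is smooth, and $\Ext^1(E,E)$ is spanned by the twists and the image of $T_yR$.

For a subsheaf $F\subset E$, consider the composite
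$$
\beta:T_yR\longrightarrow\Ext^1(E,E)\longrightarrow\Ext^1(F,E/F).
$$
The second arrow is onto, because $\Ext^2=0$. It kills every deformation of $E$ to which $F$ extends, since the image of such a class in $\Ext^1(F,E)$ comes from $\Ext^1(F,F)$. In particular it kills the twists, so $\beta$ is onto.

Now let $Y$ be an irreducible component of $R\setminus R^s$, with its reduced structure. At each point of $Y$, the sheaf $E$ has a subsheaf $F\ne0$ of rank $k<n$ with $n\deg F\ge kd$, namely its torsion or a destabilizing subbundle. Such subsheaves are parametrized by countably many relative Quot schemes, one of which must dominate $Y$. By generic smoothness, at a general $y\in Y$ we can choose $F$ so that it extends along every vector of $T_yY$. Then $T_yY\subset\ker\beta$, and Riemann--Roch gives
\begin{equation}\label{eqcodim}
\codim Y\ge\dim\Ext^1(F,E/F)\ge k(n-k)(g-1)+(n\deg F-kd).
\end{equation}
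Both terms on the right are non-negative. The first is at least $2$ if $k>0$, and the second is at least $2$ if $k=0$.
\end{proof}

\section{Stability of the Poincar\'e bundles}\label{sec3}

The degeneration argument is the same for $\PU_x$ and for $\PW$, so we give it once. Let $\cP$, and the functor $\Gamma$ on coherent sheaves on $X$, be as in one of the following two cases.
\begin{itemize}
\item[(a)] $\cP=\PU_x$ and $\Gamma(E)$ is the fibre $E_x$. A sheaf is \emph{good} if it is locally free at $x$. We put $w=n$.
\item[(b)] $\cP=\PW$ and $\Gamma(E)=H^0(E)$. A sheaf is \emph{good} if its $H^1$ is zero. We put $w=d-n(g-1)$, assumed positive.
\end{itemize}
Goodness is an open condition in families. A family $\cE$ of good sheaves over $T$ gives a vector bundle $\Gamma(\cE)$ on $T$, namely $\cE_x$ or $p_{T*}\cE$, whose formation commutes with base change. The fibre of $\cP$ at $E$ is $P(\Gamma(E))$. Thus $\GL(\Gamma(E))$ acts on the fibre of $\cP[V]$ at $E$, and the scalars act trivially.

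Call a subsheaf $F\subset E$ \emph{admissible} if $F$ and $E/F$ are both good. Then $\Gamma(F)$ is a subspace of $\Gamma(E)$.

\begin{proposition}\label{propkey}
Let $V$ be a representation of $\PGL(w)$, and let $s$ be a section of $\cP[V]$ defined on a big open subset $Z$ of $\M$. Let $E\in Z$ and let $F\subset E$ be admissible. Write $\Gamma(E)=\Gamma(F)\oplus B$ and put
$$
\lambda(t)=\id_{\Gamma(F)}\oplus\;t^{-1}\id_B\qquad(t\in\C^*).
$$
Then the Laurent polynomial $\lambda(t)\cdot s(E)$ has no pole at $t=0$.
\end{proposition}

\begin{proof}
Regard the $\cO_X[t]$-module
$$
\cE=F\oplus tE\oplus t^2E\oplus\cdots\ \subset\ E[t]
$$
as a coherent sheaf on $X\times\mathbb A^1$. It has no $\C[t]$-torsion, so it is flat over $\mathbb A^1$. Over $t\ne0$ it is the constant family $E$, and its fibre at $0$ is $F\oplus E/F$. All its fibres are therefore good, of rank $n$ and determinant $\xi$.

In the definition of $R$, take $m$ so large that $F(m)$ and $(E/F)(m)$ are globally generated and have zero $H^1$. A basis of the free $\C[t]$-module $H^0(\cE(m))$ then defines a morphism $f:\mathbb A^1\to R$ with $(\id_X\times f)^*\cE_R\cong\cE$. Its image lies in the open subset $R'\subset R$ of good sheaves.

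By \eqref{eqcan}, $\pi^*s$ is a section over $\pi^{-1}(Z)$ of the vector bundle $P(\Gamma(\cE_R))[V]$ on $R'$. By Lemma \ref{lembig}, $\pi^{-1}(Z)$ is big in the smooth scheme $R'$, so the section extends to $R'$. Pulling back by $f$, we obtain a section of $P(\Gamma(\cE))[V]$ which is regular on all of $\mathbb A^1$. Over $t\ne0$, where the family is constant, it is the constant section $s(E)$, again by \eqref{eqcan}. Finally,
$$
\Gamma(\cE)=\Gamma(F)\oplus t\,\Gamma(E)\oplus t^2\,\Gamma(E)\oplus\cdots=\Gamma(F)[t]\oplus tB[t],
$$
and $\lambda(t)$ maps this module isomorphically onto $\Gamma(E)[t]$. In this trivialization of $\Gamma(\cE)$ over $\mathbb A^1$, our regular section is $\lambda(t)\cdot s(E)$.
\end{proof}

\begin{corollary}\label{corcrit}
Suppose that, for every $E$ in the base of $\cP$ and every non-zero $v\in\Gamma(E)$, there is an admissible $F\subset E$ with $\Gamma(E)=\Gamma(F)\oplus\C v$. Then $\cP$ is stable.
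\end{corollary}

\begin{proof}
Assume that a proper projective subbundle over a big open subset $Z$ has $\deg N\le0$. By \eqref{eqsec}, $(\det N^*)^{\otimes j}$ has a non-zero section $s$ for some $j\ge1$. Choose $E\in Z$ with $s(E)\ne0$, and let $P(S)\subset P(\Gamma(E))$ be the fibre of the subbundle at $E$. The natural inclusion
$$
N^*_E=\Hom(\Gamma(E)/S,S)\subset\End\Gamma(E),
$$
taken at all points of $Z$, embeds $N^*$ in $\cP[\mathfrak{gl}_w]$. So $s$ is a section of $\cP[V]$ with $V=(\bigwedge^{\rk N}\mathfrak{gl}_w)^{\otimes j}$.

Take $0\ne v\in S$, take $F$ as in the hypothesis, and put $B=\C v$. The image of $\lambda(t)-\id$ lies in $\C v\subset S$. Hence $\lambda(t)$ preserves $S$, acts trivially on $\Gamma(E)/S$, and has determinant $t^{-1}$ on $S$. It follows that
$$
\lambda(t)\cdot s(E)=t^{-j(w-\dim S)}\,s(E).
$$
This has a pole at $t=0$, contrary to Proposition \ref{propkey}.
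\end{proof}

For the rest of this section we are in case (a).

\begin{theorem}\label{thmslice}
For every $x\in X$, the projective bundle $\PU_x$ on $\M$ is stable.
\end{theorem}

\begin{proof}
Every subspace of $E_x$ is the fibre of a subbundle $F\subset E$: extend it to a subbundle near $x$ by means of a local trivialization, and then to the whole curve by saturation. Subbundles are admissible. Applying this to a hyperplane complementary to $\C v$ verifies the hypothesis of Corollary \ref{corcrit}.
\end{proof}

The step from the slices to the product is the computation of \cite[Lemma 2.2]{BaBN}, which we repeat.

\begin{lemma}\label{lemprod}
Fix a polarization of $X\times\M$, and let $N$ be a vector bundle on a big open subset $Z$. For general $x$ and $E$, the set $Z$ meets $\{x\}\times\M$ in a big open subset and contains $X\times\{E\}$. Moreover there are constants $a,b>0$ such that
$$
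\deg N=a\deg N_x+b\deg\bigl(N|_{X\times\{E\}}\bigr).
$$
\end{lemma}

\begin{proof}
Put $\nu=\dim\M$. The complement of $Z$ has dimension at most $\nu-1$, which gives the first assertion. Since $\Pic\Mbar=\mathbb Z\Theta$, the see-saw principle shows that an ample class on $X\times\Mbar$ has the form $\alpha+k\Theta$, where $\alpha$ comes from an ample class on $X$ and $k>0$. Now intersect $c_1(N)$ with
$$
(\alpha+k\Theta)^\nu=\nu k^{\nu-1}\alpha\,\Theta^{\nu-1}+k^\nu\Theta^\nu .
$$
The two terms give positive multiples of $\deg N_x$ and $\deg(N|_{X\times\{E\}})$ respectively.
\end{proof}

\begin{theorem}\label{thmprod}
For every polarization of $X\times\M$, the projective bundle $\PU$ is stable.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lemprod} to the bundle $N$ of a proper projective subbundle. The first term is positive by Theorem \ref{thmslice}, and the second is positive because $E$ is stable.
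\end{proof}

For the induced bundles we use Proposition \ref{propkey} in two opposite directions. When $V=\mathfrak{gl}_n$ and $\gcd(n,d)=1$, the next lemma says that $\cU_x$ is simple, which was proved in \cite{NR2}. Much more general results on the cohomology of such bundles have been obtained by means of loop groups \cite{Te}.

\begin{lemma}\label{leminv}
Let $s$ be a section of $\PU_x[V]$ over a big open subset $Z$ of $\M$. Then $s(E)$ is fixed by $\GL(E_x)$ for all $E\in Z$.
\end{lemma}

\begin{proof}
Let $E_x=A\oplus B$ be any decomposition, and put $\lambda(t)=\id_A\oplus\,t^{-1}\id_B$. Both $A$ and $B$ are fibres of subbundles of $E$, and exchanging them replaces $\lambda(t)$ by a scalar multiple of $\lambda(t^{-1})$. By Proposition \ref{propkey}, $\lambda(t)\cdot s(E)$ has a pole neither at $0$ nor at $\infty$, so it is constant. As $A$, $B$ and $t$ vary, the elements $\lambda(t)$ generate $\GL(E_x)$.
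\end{proof}

\begin{theorem}\label{thmrho}
Let $\rho:\PGL(n)\to H$ be a homomorphism to a reductive group. For every $x\in X$ and every polarization of $X\times\M$, the bundles $\cU^\rho_x$ and $\cU^\rho$ are semistable. If $\rho$ is irreducible, both are stable.
\end{theorem}

\begin{proof}
Write $G=\PGL(n)$; this group has no non-trivial characters. Let $P_Q$ be a reduction of $\cU^\rho_x$ to a maximal proper parabolic subgroup $Q$ over a big open subset, and suppose that $\deg N\le0$. The bundle $\ad\cU^\rho_x=\PU_x[\operatorname{Lie}H]$ has trivial determinant. So $L:=\det(\ad P_Q)$ is isomorphic to $\det N^*$, and it is a line subbundle of $\PU_x[V]$ with $V=\bigwedge^{\dim Q}\operatorname{Lie}H$.

By \eqref{eqsec}, some $L^{\otimes j}\subset\PU_x[V^{\otimes j}]$ has a non-zero section. By Lemma \ref{leminv}, the line $L_E$ is preserved by $\PGL(E_x)$ for general $E$, and is therefore fixed pointwise. Thus $L$ lies in the trivial subbundle $\PU_x[V^G]$. It follows that $L^*$ has a non-zero section, so $\deg N\ge0$. This proves that $\cU^\rho_x$ is semistable.

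The invariance of $L_E$ means also that $\rho(G)$ normalizes a conjugate of $\operatorname{Lie}Q$. Since $Q$ is the normalizer of its Lie algebra, $\rho(G)$ lies in a conjugate of $Q$. If $\rho$ is irreducible this is impossible, so no reduction has $\deg N\le0$ and $\cU^\rho_x$ is stable.

On a smooth complex projective curve, extension of the structure group from a semisimple group to a reductive group preserves semistability \cite[Theorem 3.18]{RR}. So $\cU^\rho$ is semistable on each $X\times\{E\}$, and the assertions about $\cU^\rho$ follow from those about $\cU^\rho_x$ by Lemma \ref{lemprod}.
\end{proof}

\section{Stability of the Picard bundle}\label{sec4}

We turn to case (b), so that $d>n(g-1)$. For Definition \ref{defstab} to apply to $\PW$, its base has to be big. This is \cite[Lemma 4.1(i)]{BBN}; here is a proof by tangent spaces.

\begin{lemma}\label{lempic}
The open subset $\mathcal M'$ is big in $\M$.
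\end{lemma}

\begin{proof}
Let $E$ be a general point of a reduced irreducible component $Y$ of $\M\setminus\mathcal M'$. Serre duality gives a non-zero homomorphism $\psi:E\to K$. The dimension of $\Hom(E',K)$ is constant for $E'\in Y$ near $E$, so Grauert's theorem, applied to a local universal family, shows that $\psi$ extends along $Y$. Hence $T_EY$ lies in the kernel of the map
$$
T_E\M=H^1(\ad E)\longrightarrow H^1(E^*\otimes K)
$$
induced by $u\mapsto\psi\circ u$, where $\ad E$ is the bundle of trace-free endomorphisms. As $n\ge2$, the sheaf map $\ad E\to E^*\otimes K$ is onto wherever $\psi\ne0$, so the map on $H^1$ is onto. Therefore
\[
\codim Y\ge h^1(E^*\otimes K)=h^0(E)=d-n(g-1)+h^1(E)\ge2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thmpic}
For every $d>n(g-1)$, the projective bundle $\PW$ on $\mathcal M'$ is stable.
\end{theorem}

\begin{proof}
Let $E\in\mathcal M'$ and $0\ne v\in H^0(E)$. Choose a point $z\in X$ with $v(z)\ne0$ and a surjection $E\to\C_z$ onto the skyscraper sheaf which does not kill $v$. Let $F$ be its kernel. The cohomology sequence gives $H^0(E)=H^0(F)\oplus\C v$ and $H^1(F)=0$. Since also $H^1(\C_z)=0$, the subsheaf $F$ is admissible, and Corollary \ref{corcrit} applies.
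\end{proof}

\begin{corollary}
If $\gcd(n,d)=1$ and $d>n(g-1)$, the direct image of $\cU$ on $\M$ is a stable sheaf.
\end{corollary}

\begin{proof}
The sheaf is torsion-free, and on the big open subset $\mathcal M'$ it is a vector bundle with projectivization $\PW$.
\end{proof}

\begin{remark}
The assumption $g\ge3$ was used only to know that $\M$ is big in $\Mbar$ and that the right-hand side of \eqref{eqcodim} is at least $2$. Both facts hold for $g=2$ unless $n=2$ and $d$ is even (see \cite{NR1} for the first), and so do all four theorems. Theorem \ref{thmpic} was extended to $g=2$ in \cite[Theorem 2.2(i)]{BBN2} when $n$ does not divide $d$. When $g=2$ and $n$ divides $d$, the $(0,1)$-stable bundles required by that proof do not exist \cite[Lemma 5.2]{BBN2}.
\end{remark}

\end{document}
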